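\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\mathcal H}
\newcommand{\tch}{\tilde{\mathcal H}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\bw}{\mathbf w}
\newcommand{\bX}{\mathbf X}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bj}{\mathbf j}
\newcommand{\bc}{\mathbf c}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[H\"ormander's theorem without non-determinism]
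{H\"ormander's theorem for Gaussian noises without local non-determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study differential equations driven by a Gaussian process, under
H\"ormander's bracket condition. We prove that the solution has a smooth density
for every continuous stationary Gaussian forcing whose spectral measure is not
singular. This includes analytic and band-limited noises, which have neither
roughness nor local non-determinism. Under a uniform bracket condition, the same
holds for Gaussian rough paths with stationary increments. Both results follow
from a criterion on the Cameron-Martin space, which also contains the theorem of
Cass, Hairer, Litterer and Tindel. Qualitative non-degeneracy of the noise is
shown to give a density, but this density can fail to be locally bounded, even
for elliptic equations.
\end{abstract}

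\maketitle
\tableofcontents

\section{Introduction}

Let $V_0,\ldots,V_d$ be vector fields on $\R^n$, bounded together with all their
derivatives, and consider the equation
\begin{equation}\label{eq:rde}
Z_t=z+\int_0^tV_0(Z_s)\,ds+\sum_{i=1}^d\int_0^tV_i(Z_s)\,dX^i_s .
\end{equation}
When $X$ is a Brownian motion, H\"ormander's theorem \cite{Ho} says that $Z_t$
has a smooth density as soon as $V_1,\ldots,V_d$ and their iterated brackets with
$V_0,\ldots,V_d$ span $\R^n$ at $z$. Malliavin's proof \cite{Ma} rests on
Gaussian analysis. It therefore raises the question of which other Gaussian
signals obey the same theorem.

For fractional Brownian motion, smoothness was proved in \cite{BH} for $H>1/2$,
in \cite{HP} for $H>1/3$ and in \cite{CHLT} for $H>1/4$. Much finer information
is now available in that case, see for instance \cite{BGW,GW}. For general
Gaussian rough paths, a density exists for elliptic equations under a qualitative
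non-degeneracy condition on the noise \cite{CFV}. Cass and Friz \cite{CF} extended
this to H\"ormander's condition, assuming in addition a zero-one law at $t=0$ and
a small time support property. Smoothness in that generality was left open.

The closest result to ours is due to Cass, Hairer, Litterer and Tindel
\cite{CHLT}. They obtain smoothness under a sign condition on conditional
covariances and the local non-determinism condition
\begin{equation}\label{eq:lnd}
\mathrm{Var}\big(X^1_t-X^1_s\,\big|\,\cf_{0,s}\vee\cf_{t,1}\big)\ge c\,(t-s)^\alpha ,
\qquad 0\le s<t\le 1,
\end{equation}
where $\cf_{u,v}$ is generated by the increments of $X$ in $[u,v]$. Their index
$\alpha$ is less than $2$, which makes the paths rough enough for a lemma of
Norris type. This excludes every differentiable signal. Moreover, for common
models of colored noise, such as a stationary forcing $\dot X$ with covariance
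$e^{-t^2}$ or $\sin t/t$, the left side of \eqref{eq:lnd} is zero and the
zero-one law fails. To our knowledge, no general smoothness result was available
for these noises, even for elliptic equations.

We show that neither roughness nor non-determinism is needed. Our main result,
Theorem \ref{thm:main}, is a criterion in terms of the Cameron-Martin space. It
yields H\"ormander's theorem for every continuous stationary Gaussian forcing
whose spectral measure is not singular. If the bracket condition is uniform, it
also covers all Gaussian rough paths with stationary increments and such a
spectral measure, within the usual setting of complementary Young regularity
(Corollary \ref{cor:stat}). It contains the theorem of \cite{CHLT} as well
(Proposition \ref{prop:lnd}). In the other direction, qualitative non-degeneracy
of the noise gives a density but does not give smoothness
(Theorem \ref{thm:counter}).

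Our starting point is the method by which Gess, Ouyang and Tindel \cite{GOT},
building on \cite{CHLT}, bound densities of elliptic equations. They control the
Malliavin matrix through an interpolation inequality for the Cameron-Martin
norm, and they absorb the loss in that inequality by the tail estimates of
\cite{CLL,FGGR}. These tails are lighter than exponential, so they can absorb a
much larger loss. We use this room in two steps.

\noindent\emph{(i)}
We replace the power type interpolation inequality by a logarithmic one. It
allows a loss $\exp(CK^b)$ at frequency $K$, for some $b>1$, and it holds for
analytic noises.

\noindent\emph{(ii)}
We replace Norris' lemma by a statement about derivatives with respect to the
noise. The bracket condition forces a derivative of bounded order to be
non-singular on subspaces of arbitrarily large dimension. Step (i) moves these
subspaces into the Cameron-Martin space at an integrable cost.

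Several other ingredients are borrowed. Expansions of the Malliavin matrix in
iterated integrals go back to \cite{KS} and are central in \cite{CF}. The box
argument in Lemma \ref{lem:box} is a variant of the sublevel set estimates of
\cite{CCW}. The principle that many non-degenerate directions give many negative
moments appears, for Wiener chaoses, in \cite{HMP}. The link between logarithmic
inequalities and costs of approximation is classical in control theory \cite{Ro}.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:smooth} states and
proves the criterion, Section \ref{sec:counter} gives the counterexample, and
Section \ref{sec:appl} checks the criterion on classes of processes.

\textbf{Notations:} We work on $[0,1]$ and study $Z_1$. Other times follow by
rescaling. The $q$-variation of a continuous path $h$ on an interval $\Delta$ is
$\|h\|_{q;\Delta}$, and $\|\bw\|_{p;\Delta}$ is the homogeneous $p$-variation of a
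rough path. We drop $\Delta$ when it is $[0,1]$. Time is the coordinate of index
$0$ of every driving path. For a word $\bj=(j_1,\ldots,j_l)$ over
$\{0,\ldots,d\}$ we set $|\bj|=l$ and
\[
S^{\bj}_{s,t}(\bw)=\int_{s<t_1<\cdots<t_l<t}dw^{j_1}_{t_1}\cdots dw^{j_l}_{t_l},
\qquad
V_{\bj,i}=[V_{j_1},[\ldots,[V_{j_l},V_i]\ldots]],
\]
with $S^\emptyset=1$, $V_{\emptyset,i}=V_i$ and $[V,W]=DW\,V-DV\,W$. The positive
constants $c,C$ may change from line to line.

\section{Preliminary material}\label{sec:prelim}

\subsection{Preliminaries on rough paths}

Fix $p\in(2,4)$ and $q\ge1$ with $1/p+1/q>1$, so that $q<2$. All rough paths are
weakly geometric $p$-rough paths. Finitely many paths of finite $q$-variation can
be adjoined to a rough path $\bw$ by Young integration, and the $p$-variation of
the joint lift is at most a constant times the sum of the variations
\cite[Section 9.4]{FV}. In particular the translation $T_h\bw$ is defined,
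$T_hT_{h'}=T_{h+h'}$, and
$\|T_h\bw\|_{p;\Delta}\le C(\|\bw\|_{p;\Delta}+\|h\|_{q;\Delta})$.

\begin{definition}
For $\mu\in(0,1]$, let $N_\mu(\bw;\Delta)\ge1$ be the least number of intervals
in a partition of $\Delta$ on each of which $\bw$ has $p$-variation at most
$\mu$. We write $N=N_1$.
\end{definition}

Both $\|\bw\|^p_{p;\cdot}$ and $\|h\|^q_{q;\cdot}$ are continuous and
superadditive. Cutting $\Delta$ greedily therefore gives
\begin{equation}\label{eq:count}
N_\mu(T_h\bw;\Delta)\le 1+C\mu^{-p}\|\bw\|^p_{p;\Delta}+C\mu^{-q}\|h\|^q_{q;\Delta}.
\end{equation}
Summing this over an optimal partition for $\bw$, we also get
\begin{equation}\label{eq:count2}
N(T_h\bw)\le C\big(N(\bw)+\|h\|_q^q\big).
\end{equation}
We use two standard facts on rough differential equations
\cite[Proposition 11.11 and Corollary 10.15]{FV}.

\begin{proposition}\label{prop:rde}
Consider $dy=\sum_jW_j(y)\,d\mathbf x^j$ on $[s,t]$, where $W_j\in C_b^\infty$
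and $\|\mathbf x\|_{p;[s,t]}\le R_0$.

\noindent\emph{(i)}
The map $y_s\mapsto y_t$ is a smooth diffeomorphism. The displacement $y_t-y_s$
is bounded, and so is every derivative of this map and of its inverse.

\noindent\emph{(ii)}
For $\varphi\in C_b^\infty$ and $M\ge3$,
\[
\Big|\varphi(y_t)-\sum_{|\bj|\le M}W_{j_1}\cdots W_{j_l}\varphi(y_s)\,
S^{\bj}_{s,t}(\mathbf x)\Big|\le C\|\mathbf x\|_{p;[s,t]}^{M+1}.
\]
All bounds are uniform in $y_s$ and depend on $\mathbf x$ only through $R_0$.
\end{proposition}

\subsection{Wiener space associated to the noise}

We realize $X$ as the canonical process on path space. Its Cameron-Martin space
is $\ch$, and that of one component is $\ch_1$. The following standard assumption
is in force throughout.

\begin{hypothesis}\label{hyp:X}
The process $X$ is continuous, centered and Gaussian, with $X_0=0$ and i.i.d.\
components. There are $\rho\in[1,2)$, $p\in(2\rho,4)$ and $q\ge1$ with
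$1/p+1/q>1$ such that:

\noindent\emph{(i)}
the two-dimensional $\rho$-variation of the covariance on $[s,t]^2$ is at most
$C(t-s)^{1/\rho}$;

\noindent\emph{(ii)}
$\|h\|_q\le C\|h\|_\ch$ for all $h\in\ch$.
\end{hypothesis}

By \cite[Theorem 15.33 and Lemma 15.58]{FV}, $X$ then has a natural lift $\bX$,
and for almost every $w$,
\begin{equation}\label{eq:transl}
\bX(w+h)=T_h\bX(w)\qquad\text{for all }h\in\ch .
\end{equation}
Moreover the variable
\[
\Gamma_\gamma=\sup_\Delta|\Delta|^{-\gamma}\|\bX\|_{p;\Delta}
\]
has a Gaussian tail for $\gamma=1/p$. Suppose in addition that
$\EE|X_t-X_s|^2\le C|t-s|^{2H}$ with $H>1/2$. Then $\bX$ is the Young lift of $X$,
and by the theorems of Kolmogorov and Fernique, $\Gamma_\gamma$ has a Gaussian
tail for every $\gamma\in(1/2,H)$.

\begin{remark}\label{rmk:hyp}
If $X_t=\int_0^tY_s\,ds$, where $Y$ is a continuous stationary centered Gaussian
process with i.i.d.\ components, then Hypothesis \ref{hyp:X} holds with
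$\rho=q=1$, and one can take $H=1$. Indeed, the covariance has a bounded mixed
derivative and Cameron-Martin paths are Lipschitz.

Hypothesis \ref{hyp:X} also holds if the covariance has H\"older-controlled mixed
$(1,\rho)$-variation in the sense of \cite[Section 2.2]{GOT}. In that case the
embedding of \cite{FGGR} gives, whenever $1/q\le 1/2+1/(2\rho)$,
\begin{equation}\label{eq:fggr}
\|h\|_{q;[s,t]}\le C(t-s)^{1/(2\rho)}\|h\|_\ch .
\end{equation}
\end{remark}

\subsection{Interpolation inequalities}

For a real path $f$ of finite $p$-variation, set
$\|f\|_{\tch}=\sup\{\int_0^1f\,dh:\|h\|_{\ch_1}\le1\}$. The interpolation
inequality used in \cite{CHLT,GOT} bounds $\|f\|_\infty$ by powers of
$\|f\|_{\tch}$ and of a H\"older norm of $f$. We only ask for control of bounded
frequencies, and we keep track of the price.

\begin{definition}\label{def:cost}
Let $e_\omega(t)=\int_0^te^{\mathrm i\omega s}ds$ for $\omega\in\R$. For $K\ge1$
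and $\eta\in(0,1]$, the \emph{cost} of $X$ is
\[
\Lambda(K,\eta)=1+\sup_{|\omega|\le K}\,
\inf\big\{\|h\|_{\ch_1}:\ h\in\ch_1\otimes\mathbb C,\ \|h-e_\omega\|_q\le\eta\big\}.
\]
We say that $X$ is \emph{non-degenerate} if $\Lambda$ is finite everywhere. It
has \emph{order} $b\ge1$ if $\Lambda(K,e^{-K})\le\exp(CK^b)$ for all $K$. It has
\emph{polynomial cost} if $\Lambda(K,\eta)\le C(K/\eta)^C$ for all $K,\eta$.
\end{definition}

The cost is non-decreasing in $K$ and non-increasing in $\eta$. By Young's
inequality,
\begin{equation}\label{eq:interp}
\sup_{|\omega|\le K}\Big|\int_0^1f_t\,e^{\mathrm i\omega t}dt\Big|
\le\Lambda(K,\eta)\|f\|_{\tch}+C\eta\big(\|f\|_\infty+\|f\|_p\big).
\end{equation}
For a process of finite order, this is a logarithmic interpolation inequality. We
shall use it in the approximation form of Definition \ref{def:cost}, because we
apply it to multilinear forms.

By compactness of $[-K,K]$, non-degeneracy just means that every $e_\omega$ lies
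in the $q$-variation closure of $\ch_1\otimes\mathbb C$. In view of
\eqref{eq:interp}, it is a slightly stronger form of the non-degeneracy condition
of \cite{CF,CFV}, which asks that $\|f\|_{\tch}=0$ imply $f=0$.

\subsection{Malliavin calculus for the equation}

For a rough path $\bw$, let $Z$ solve \eqref{eq:rde} driven by $\bw$, and let
$\bJ_t=\partial Z_t/\partial z$. For $\xi\in\R^n$ and an $\R^d$-valued path $k$
of finite $q$-variation, set
\begin{equation}\label{eq:G}
\xi_t=(\bJ_t^{-1})^*\xi,\qquad
G_\xi(\bw)[k]=\sum_{i=1}^d\int_0^1\xi_t\cdot V_i(Z_t)\,dk^i_t .
\end{equation}
We write $\|G_\xi(\bw)\|_\ch$ for the norm of this linear form on $\ch$.

The following facts are taken from \cite{CF,CLL,In}, see also
\cite[Section 2.5]{GOT}. For $\bw=\bX$, the components of $Z_1$ belong to
$\mathbb D^\infty$, and $\bJ_1$ and $\bJ_1^{-1}$ have all moments. The Malliavin
matrix of $Z_1$ is $\bJ_1\mathcal C\bJ_1^*$, where the symmetric matrix
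$\mathcal C$ has all moments and satisfies
\begin{equation}\label{eq:C}
\xi^*\mathcal C\xi=\|G_\xi(\bX)\|_\ch^2 .
\end{equation}

\section{Smoothness of the density}\label{sec:smooth}

\begin{definition}
H\"ormander's condition holds on $U\subset\R^n$ if there are an integer $r\ge0$
and $\lambda>0$ such that
\begin{equation}\label{eq:horm}
\sum_{|\bj|\le r}\sum_{i=1}^d\big(\xi\cdot V_{\bj,i}(x)\big)^2\ge\lambda^2|\xi|^2
\qquad\text{for all }x\in U,\ \xi\in\R^n .
\end{equation}
\end{definition}

For $U=\{z\}$ this is the usual parabolic bracket condition at the starting
point. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $X$ satisfy Hypothesis \ref{hyp:X}, let $V_0,\ldots,V_d\in C_b^\infty$, and
let $Z$ solve \eqref{eq:rde}.

\noindent\emph{(a)}
If $X$ is non-degenerate and H\"ormander's condition holds at $z$, then $Z_1$ has
a density.

\noindent\emph{(b)}
Assume one of the following.
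\begin{itemize}
\item[(i)] H\"ormander's condition holds on $\R^n$, and $X$ has order $b<2/q$.
\item[(ii)] H\"ormander's condition holds at $z$, we have
$\EE|X_t-X_s|^2\le C|t-s|^{2H}$ for some $H\in(1/2,1]$, and $X$ has order $b<2H$.
\item[(iii)] H\"ormander's condition holds at $z$, and $X$ has polynomial cost.
\end{itemize}
Then the inverse of the Malliavin matrix of $Z_1$ has all moments, and $Z_1$ has
a smooth density $p_1$. For every $l\ge0$,
\begin{equation}\label{eq:bound}
|D^lp_1(y)|\le C_l\exp\big(-c\,|y-z|^{2/q}\big),\qquad y\in\R^n .
\end{equation}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Global strategy}\label{sec:strategy}

In view of \eqref{eq:C}, the main task is to show that for every $k\ge1$,
\begin{equation}\label{eq:goal}
\sup_{|\xi|=1}\PP\big(\|G_\xi(\bX)\|_\ch\le\ep\big)\le C_k\,\ep^k,
\qquad\ep\in(0,1].
\end{equation}
Fix a unit vector $\xi$ and write $G=G_\xi$. We study the multilinear forms
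\[
G^{(m)}(\bw)[k_0;k_1,\ldots,k_m]
=\partial_{s_1}\cdots\partial_{s_m}\,
G\big(T_{s_1k_1+\cdots+s_mk_m}\bw\big)[k_0]\Big|_{s=0},
\]
with $G^{(0)}=G$. Their non-singularity is measured as follows.

\begin{definition}
A \emph{frame} of degree $m\ge0$ and dimension $D$ is a family
$\ca=(A_0,\ldots,A_m)$ of linear maps into a space of paths. The maps
$A_1,\ldots,A_m$ are defined on $\R^D$, and $A_0$ on some Euclidean space. For an
$(m+1)$-linear form $B$ we set
\[
\sigma(B,\ca)=\min_{|x_1|=\cdots=|x_m|=1}\ \max_{|x_0|=1}\
B[A_0x_0;A_1x_1,\ldots,A_mx_m].
\]
\end{definition}

If $B$ or $\ca$ is modified, $\sigma$ changes by at most the largest change of
$B[A_0x_0;\ldots,A_mx_m]$ over unit vectors. We use this repeatedly.

We first locate a short time interval near which the noise is quiet. On that
interval we find a frame of large dimension $D$ and bounded degree for which
$\sigma(G^{(m)},\ca)$ is not too small. We then move this frame into $\ch$. A
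sublevel set estimate finally gives \eqref{eq:goal}, with $k$ proportional to $D$.

Assume \eqref{eq:horm} on a set $U$, and fix
\[
\beta\in\big(0,\tfrac1{2p}\big),\qquad M=\lceil (r+1)/\beta\rceil .
\]
The degree of our frames will be at most $M$, which does not depend on $D$. The
letter $\tau$ denotes a number of the form $2^{-j}$, and a \emph{block} is a
dyadic interval $I=[a,a+\tau]\subset[0,1]$. Constants may depend on the law of
$X$, the vector fields, $r$, $\lambda$, $\beta$ and $D$. They never depend on
$\tau$, $I$, $\xi$, $\ep$, the path $\bw$, or the integer $\nu$ introduced below.

\subsection{Tail estimates}

\begin{definition}
A block $I$ of length $\tau$ is \emph{quiet} for $\bw$ if
$N_{\tau^{2\beta}}(\bw;\Delta)\le|\Delta|/\tau$ for every interval
$\Delta\supset I$ which is a union of blocks of length $\tau$.
\end{definition}

Taking $\Delta=I$ and $\Delta=[0,1]$, we see that if $I$ is quiet then
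\begin{equation}\label{eq:quiet}
\|\bw\|_{p;I}\le\tau^{2\beta}\qquad\text{and}\qquad N(\bw)\le1/\tau .
\end{equation}
The first item below is the estimate of \cite{CLL}. We repeat its short proof,
since the second item needs the dependence on the threshold $\mu$.

\begin{lemma}\label{lem:tail}
\emph{(i)} For $u\ge0$, $\PP(N(\bX)\ge u)\le C\exp(-cu^{2/q})$.

\noindent\emph{(ii)}
The probability that no block of length $\tau$ is quiet is at most
$C\exp(-c\tau^{-2/q+4\beta})$.

\noindent\emph{(iii)}
If $\gamma\ge1/p$ and $\Gamma_\gamma$ has a Gaussian tail, the probability that
$[0,\tau]$ is not quiet is at most $C\exp(-c\tau^{-2\gamma+4\beta})$.
\end{lemma}

\begin{proof}
Choose a set $E_0$ of probability at least $1/2$ on which \eqref{eq:transl} holds
and $\|\bX\|_p$ is bounded. By Borell's inequality \cite[Appendix D]{FV}, outside
an event of probability $e^{-u^2/2}$ the sample path has the form $w+h$, with
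$w\in E_0$ and $\|h\|_\ch\le u$. Hence \eqref{eq:count} gives
\begin{equation}\label{eq:borell}
\PP\big(N_\mu(\bX)>C\mu^{-p}+C\mu^{-q}u^q\big)\le e^{-u^2/2}.
\end{equation}
The case $\mu=1$ is (i).

For (ii), take $\mu=\tau^{2\beta}$, and let $\Pi$ be the set of cut points of an
optimal partition for $N_\mu(\bX)$. Then
$N_\mu(\bX;\Delta)\le1+\#(\Pi\cap\Delta)$ for every $\Delta$. So a block which is
not quiet lies in an interval $\Delta$ with $\#(\Pi\cap\Delta)\ge|\Delta|/\tau$.
If no block is quiet, these intervals cover $[0,1]$. A minimal subcover contains
each point at most twice, and so $\#\Pi\ge1/(2\tau)$. Since $2\beta p<1$, we
conclude for small $\tau$ from \eqref{eq:borell} with $u=c\tau^{-1/q+2\beta}$.
The remaining values of $\tau$ are absorbed in $C$.

For (iii), note that every block is quiet when
$\Gamma_\gamma\tau^\gamma\le\tau^{2\beta}$.
\end{proof}

\subsection{Upper bounds for the derivatives}

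\begin{lemma}\label{lem:upper}
There is a constant $C_*$, independent of $D$, such that the following holds for
$0\le m\le M+1$. If $dk_0,\ldots,dk_m$ are supported in an interval $\Delta$ and
$a\in\Delta$, then
\begin{equation}\label{eq:upper}
\big|G^{(m)}(\bw)[k_0;\ldots,k_m]\big|
\le|\xi_a|\,e^{C_*N(\bw;\Delta)}\prod_{j=0}^m\|k_j\|_q .
\end{equation}
Moreover $|\xi_a|\ge e^{-C_*N(\bw)}$ for all $a\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\Delta=[u,v]$ and assume $\|k_j\|_q\le1$. For $s\in[-1,1]^m$, put
$\bw^s=T_{\sum s_jk_j}\bw$. Nothing depends on $s$ before time $u$. Hence
$G(\bw^s)[k_0]=\xi_u\cdot y_v$, where
\begin{equation}\label{eq:system}
dZ=\sum_{j=0}^dV_j(Z)\,dw^{s,j},\quad
dP=-\sum_{j=0}^dP\,DV_j(Z)\,dw^{s,j},\quad
dy=\sum_{i=1}^dP\,V_i(Z)\,dk_0^i,
\end{equation}
with $P_u=\mathrm{Id}$ and $y_u=0$. Regard $s$ as an additional constant unknown.
Then \eqref{eq:system} is an equation driven by the joint lift of
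$(t,\bw,k_0,\ldots,k_m)$. Across an interval on which $\bw$ has $p$-variation at
most $1$, it acts by
\[
(x,P,y)\mapsto\big(\phi(x,s),\,P\psi(x,s),\,y+P\chi(x,s)\big).
\]
Proposition \ref{prop:rde}(i), applied to $(Z,s)$, shows that the inverse Jacobian
stays bounded on such an interval. We may thus truncate the vector fields in $P$
and apply the same proposition to the whole system. It follows that $\psi$,
$\chi$ and all derivatives of $\phi,\psi,\chi$ in $(x,s)$ are bounded.

Now compose $N(\bw;\Delta)$ such maps. By induction on the order, the chain and
product rules bound each derivative of $y_v$ in $s$ by $e^{CN(\bw;\Delta)}$.
Similarly $|\bJ_a\bJ_u^{-1}|\le e^{CN(\bw;\Delta)}$. Since
$\xi_u=(\bJ_a\bJ_u^{-1})^*\xi_a$, this proves \eqref{eq:upper}. The same identity
with $u=0$ gives the last claim.
\end{proof}

Near a quiet block, the global factor $e^{C_*N(\bw)}$ can be replaced by a weight.

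\begin{lemma}\label{lem:weight}
Let $I=[a,a+\tau]$ be quiet for $\bw$ and let $m\le M$. For absolutely continuous
paths $k_0,\ldots,k_m$,
\[
\big|G^{(m)}(\bw)[k_0;\ldots,k_m]\big|\le C|\xi_a|\prod_{j=0}^m[k_j]_I,
\qquad
[k]_I:=\int_0^1e^{C_*\mathrm{dist}(t,I)/\tau}\,|\dot k_t|\,dt .
\]
\end{lemma}

\begin{proof}
Split each $\dot k_j$ along the blocks $I_l=I+l\tau$ and expand by
multilinearity. For the term indexed by $(l_0,\ldots,l_m)$, let $\Delta$ be the
convex hull of $I,I_{l_0},\ldots,I_{l_m}$. Since $I$ is quiet,
$N(\bw;\Delta)\le|\Delta|/\tau\le1+\sum_j|l_j|$. By \eqref{eq:upper}, the sum of
all terms is at most
\[
e^{C_*}|\xi_a|\prod_{j=0}^m\sum_le^{C_*|l|}\int_{I_l}|\dot k_j|\,dt .
\]
It remains to note that $|l|\le1+\mathrm{dist}(t,I)/\tau$ for $t\in I_l$.
\end{proof}

\subsection{Lower bounds for the derivatives}

We begin with a polynomial model. For a real array $\bc=(c_{\bj,i})$, indexed by
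$|\bj|\le M$ and $1\le i\le d$, and for absolutely continuous paths
$u_j:[0,1]\to\R^d$, set
\[
B^m_{\bc}[u_0;u_1,\ldots,u_m]
=\partial_{s_1}\cdots\partial_{s_m}\sum_{\bj,i}c_{\bj,i}
\int_0^1S^{\bj}_{0,t}(s_1u_1+\cdots+s_mu_m)\,du_0^i(t)\Big|_{s=0}.
\]
This form is linear in $\bc$ and bounded by $C|\bc|\prod_j\|u_j\|_1$. Let
$\mathcal U$ be the space of paths $u:\R\to\R^d$ with $u(0)=0$ whose derivative is
smooth and compactly supported in $(0,1)$.

\begin{lemma}\label{lem:model}
For every $D$ there are $\sigma_0>0$ and a finite set $\mathfrak F$ of
$\mathcal U$-valued frames, of dimension $D$ and degree at most $M$, with the
following property. For every $\bc$ there is $\ca\in\mathfrak F$, of degree $m$
say, such that $\sigma(B^m_{\bc},\ca)\ge\sigma_0|\bc|$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction.}
The quantity $\sigma(B^m_{\bc},\ca)$ is homogeneous and continuous in $\bc$. It is
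also continuous in $\ca$ for the $1$-variation norm. The unit sphere of arrays is
compact, and $\mathcal U$ is dense among absolutely continuous paths starting from
$0$. It therefore suffices to fix $\bc\ne0$ and to find one frame of polynomial
paths with $\sigma(B^m_{\bc},\ca)>0$.

\noindent\emph{Step 2: Linear independence.}
We recall why the functions $(t,u)\mapsto S^{\bj}_{0,t}(u)$ are linearly
independent \cite{Fl}. Suppose that $\sum_{\bj}c_{\bj}S^{\bj}_{0,t}(u)=0$ for all
$t\in[0,1)$ and all piecewise linear $u$. Taking $t=0$ gives $c_\emptyset=0$. The
right derivative in $t$ is
\[
\sum_{j=0}^d\dot u^j(t+)\sum_{\bj}c_{(\bj,j)}S^{\bj}_{0,t}(u)=0 .
\]
Here $\dot u^0=1$, and the other slopes can be chosen freely without changing $u$
on $[0,t]$. So each inner sum vanishes, and we conclude by induction on the
maximal length of the words.

\noindent\emph{Step 3: Monomials.}
Choose $i$ and $m$ such that $c_{\bj,i}\ne0$ for some word with exactly $m$
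nonzero letters. Define the symmetric $m$-linear map
\[
Q[u_1,\ldots,u_m](t)=\partial_{s_1}\cdots\partial_{s_m}
\sum_{\bj}c_{\bj,i}\,S^{\bj}_{0,t}(s_1u_1+\cdots+s_mu_m)\Big|_{s=0}.
\]
Then $Q[u,\ldots,u](t)/m!$ is the sum of $c_{\bj,i}S^{\bj}_{0,t}(u)$ over the words
with $m$ nonzero letters. Thus $Q\neq0$ by Step 2. Let
$\mathsf e_1,\ldots,\mathsf e_d$ be the canonical basis of $\R^d$. By density, $Q$
is nonzero on some $m$-tuple of monomials $t^{\kappa_j}\mathsf e_{i_j}$ with
$\kappa_j\ge1$. Fix these indices $i_j$. Successive integration gives, for all
positive integers $\kappa_1,\ldots,\kappa_m$,
\[
Q[t^{\kappa_1}\mathsf e_{i_1},\ldots,t^{\kappa_m}\mathsf e_{i_m}](t)
=\sum_{l=0}^{M}R_l(\kappa_1,\ldots,\kappa_m)\,t^{\kappa_1+\cdots+\kappa_m+l}.
\]
Here $l$ counts the letters $0$, and each $R_l$ is a rational function with no
pole at positive arguments. Let $l_0$ be the least index with
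$R_{l_0}\not\equiv0$.

\noindent\emph{Step 4: The frame.}
A nonzero polynomial in $mD$ variables cannot vanish at all positive integer
points. Hence there are sets $\mathcal K_1,\ldots,\mathcal K_m$, each made of $D$
distinct positive integers, such that $R_{l_0}$ has no zero on
$\mathcal K_1\times\cdots\times\mathcal K_m$. Put
$A_jx=\sum_{\kappa\in\mathcal K_j}x_\kappa t^\kappa\mathsf e_{i_j}$.

Let $x_1,\ldots,x_m$ be nonzero, and let $\kappa_j$ be the least exponent present
in $A_jx_j$. Exactly one term contributes to the coefficient of
$t^{\kappa_1+\cdots+\kappa_m+l_0}$ in $Q[A_1x_1,\ldots,A_mx_m]$, and this term is
nonzero. So $Q[A_1x_1,\ldots,A_mx_m]$ is a nonzero polynomial, whose degree is at
most some $D_0$ independent of the $x_j$. This is also true when $m=0$. Let $A_0$
parametrize the paths $g\,\mathsf e_i$, where $g(0)=0$ and $\dot g$ is a
polynomial of degree at most $D_0$. Testing with $\dot g=Q[A_1x_1,\ldots,A_mx_m]$
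shows that the maximum over $x_0$ in the definition of $\sigma$ is positive. It is
continuous in $(x_1,\ldots,x_m)$, so $\sigma(B^m_{\bc},\ca)>0$.
\end{proof}

For a block $I=[a,a+\tau]$ and $u\in\mathcal U$, write $u^I(t)=u((t-a)/\tau)$.
Applying this to the values of a frame $\ca$ gives a frame $\ca^I$.

\begin{proposition}\label{prop:local}
Fix $D$ and let $\tau$ be small enough. Suppose that $I=[a,a+\tau]$ is quiet for
$\bw$ and that $Z_a\in U$. Then there is $\ca\in\mathfrak F$, of degree $m$ say,
such that
\[
\sigma\big(G^{(m)}(\bw),\ca^I\big)\ge c\,\tau^r|\xi_a| .
\]
\end{proposition}

\begin{proof}
Let $\mu=\tau^\beta$. If $\bj$ has $l$ letters equal to $0$, put
$\pi_{\bj}=\tau^l\mu^{|\bj|-l}$. Define
\[
c_{\bj,i}=\pi_{\bj}\,\frac{\xi_a}{|\xi_a|}\cdot V_{\bj,i}(Z_a).
\]
Since $\tau\le\mu$ and $r\le M$, condition \eqref{eq:horm} gives
$|\bc|\ge\lambda\tau^r$. Let $\ca$ be the frame which Lemma \ref{lem:model}
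associates with $\bc$. Take unit vectors $x_0,\ldots,x_m$ and put $u_j=A_jx_j$.
For $s\in[-1,1]^m$, let $u^s=\sum_{j\ge1}s_ju_j$, and drive the equation by
$\bw^s=T_{\mu(u^s)^I}\bw$. Denote the resulting objects by $Z^s_t$ and $\xi^s_t$.
They do not depend on $s$ for $t\le a$.

By \eqref{eq:quiet}, the driver $(t,\bw^s)$ has $p$-variation at most $C\mu$ on
$I$. In the system for $(Z,P)$ in \eqref{eq:system}, the derivative of the function
$PW(x)$ along the $j$th vector field is $P[V_j,W](x)$. Start this system at time
$a$ with $P_a=\mathrm{Id}$, and truncate in $P$ as before. Proposition
\ref{prop:rde}(ii) yields, for $t\in I$,
\begin{equation}\label{eq:taylor}
\xi^s_t\cdot V_i(Z^s_t)
=\sum_{|\bj|\le M}\xi_a\cdot V_{\bj,i}(Z_a)\,S^{\bj}_{a,t}(\bw^s)
+|\xi_a|\,\mathcal R^i_t(s),
\qquad|\mathcal R^i_t(s)|\le C\mu^{M+1}.
\end{equation}
Every derivative of $\mathcal R^i_t$ in $s$ is bounded on $[-1,1]^m$. Indeed,
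after division by $|\xi_a|$, the left side has bounded derivatives by the proof of
Lemma \ref{lem:upper}, and the sum is a bounded polynomial in $s$ of degree at
most $M$. The inequality
$\|g\|_{C^m}\le C\|g\|_{C^0}^{1-m/L}\|g\|_{C^L}^{m/L}$ on the cube, with
$L=M(M+1)$, then gives
\begin{equation}\label{eq:rem}
|\partial_{s_1}\cdots\partial_{s_m}\mathcal R^i_t(0)|\le C\mu^M\le C\tau^{r+1}.
\end{equation}

Let $\hat\bw$ be the restriction of $\bw$ to $I$, reparametrized affinely by
$[0,1]$ and dilated by $\mu^{-2}$. Then $\|\hat\bw\|_p\le1$. Denoting by
$\mu\hat\bw$ its dilation by $\mu$, we have
\[
S^{\bj}_{a,a+\tau t}(\bw^s)=\pi_{\bj}\,S^{\bj}_{0,t}\big(T_{u^s}(\mu\hat\bw)\big),
\qquad t\in[0,1].
\]
Expand the last factor in iterated integrals of $(t,\hat\bw,u_1,\ldots,u_m)$.
These integrals are bounded, and every term involving $\hat\bw$ carries a factor
$\mu$. So this factor equals $S^{\bj}_{0,t}(u^s)$ plus a polynomial in $s$ with
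coefficients $O(\mu)$. Now integrate \eqref{eq:taylor} against $du_0^I$,
differentiate in $s$ and use \eqref{eq:rem}. We obtain
\[
\mu^m\,G^{(m)}(\bw)[u_0^I;u_1^I,\ldots,u_m^I]
=|\xi_a|\Big(B^m_{\bc}[u_0;u_1,\ldots,u_m]+O(\mu|\bc|)+O(\tau^{r+1})\Big).
\]
As $\mu\le1$, it follows that
$\sigma(G^{(m)}(\bw),\ca^I)\ge|\xi_a|\big((\sigma_0-C\mu)|\bc|-C\tau^{r+1}\big)$.
Since $|\bc|\ge\lambda\tau^r$, the claim holds for small $\tau$.
\end{proof}

The frames $\ca^I$ need not take values in $\ch$. For an analytic noise, no nonzero
Cameron-Martin path has its derivative supported in a short block. This is where
the cost enters. For an integer $1\le\nu\le1/\tau$, set
\begin{equation}\label{eq:Theta}
K=\tau^{-1-2\beta},\qquad\eta=\tau^{r+3}e^{-C_*\nu},\qquad
\Theta(\tau,\nu)=\tau^{-1}e^{\nu}\Lambda(K,\eta),
\end{equation}
and define the event
\[
\Omega_{I,\nu}=\big\{I\text{ is quiet for }\bX,\ Z_a\in U,\ N(\bX)\le\nu\big\}.
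\]

\begin{proposition}\label{prop:CM}
Let $X$ be non-degenerate, fix $D$ and let $\tau$ be small enough. For each block
$I$ and each $\nu\le1/\tau$, there are at most $\#\mathfrak F$ deterministic frames
of dimension $D$ and degree at most $M$ with the following properties. Their maps
take values in $\ch$ and have operator norm at most $1$. At every point of
$\Omega_{I,\nu}$, one of these frames $\ca'$, of degree $m$ say, satisfies
\[
\sigma\big(G^{(m)}(\bX),\ca'\big)\ge\Theta(\tau,\nu)^{-C}.
\]
\end{proposition}

\begin{proof}
We modify each frame $\ca^I$, $\ca\in\mathfrak F$, on the canonical basis vectors
and extend by linearity. Let $k=u^I$ be the image of one basis vector, and let
$g=\dot k$. Then $g$ is supported in $I$, and $\|g^{(l)}\|_{L^1}\le C_l\tau^{-l}$
for every $l$.

\noindent\emph{Step 1: Smoothing.}
Choose an integer $\ell$ with $2\ell\beta\ge r+2$, and let $\psi$ have Fourier
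transform $\exp(-\omega^{2\ell})$. Its integral is $1$ and its moments of orders
$1,\ldots,2\ell-1$ vanish. Shifting the contour to $\mathrm{Im}\,\omega=\pm1$ shows
that $|\psi(t)|\le Ce^{-|t|}$. Put
\[
\delta=\tau^{1+\beta},\qquad
\bar g=g*\big(\delta^{-1}\psi(\cdot/\delta)\big),\qquad
\bar k_t=\int_0^t\bar g_s\,ds .
\]
Taylor's formula gives
$\|\bar g-g\|_{L^1}\le C(\delta/\tau)^{2\ell}\le C\tau^{r+2}$. This controls the
part of $[\bar k-k]_I$ where $\mathrm{dist}(t,I)\le\tau$. Elsewhere $g=0$ and
$|\bar g_t|\le C\delta^{-1}e^{-\mathrm{dist}(t,I)/\delta}$. For small $\tau$ we have
$C_*/\tau\le1/(2\delta)$, so this region contributes at most
$Ce^{-\tau/(2\delta)}$. Hence
\begin{equation}\label{eq:step1}
[\bar k-k]_I\le C\tau^{r+2},\qquad[k]_I+[\bar k]_I\le C .
\end{equation}

\noindent\emph{Step 2: Approximation in $\ch$.}
By Fourier inversion,
\[
\bar k=\frac1{2\pi}\int_\R\hat g(\omega)\,e^{-(\delta\omega)^{2\ell}}e_\omega\,d\omega,
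\qquad|\hat g|\le C,\quad\|e_\omega\|_1\le1 .
\]
Since $\delta K=\tau^{-\beta}$, the part $|\omega|>K$ has $1$-variation at most
$C\delta^{-1}\exp(-\tau^{-2})$. This is at most $\eta$ for small $\tau$, because
$\nu\le1/\tau$. Approximate the part $|\omega|\le K$ by a Riemann sum, up to $\eta$
in $1$-variation. The coefficients of this sum have total size at most $CK$.
Replace each $e_\omega$ in it by an approximation from Definition \ref{def:cost},
and take real parts. As $K\le\tau^{-2}$, we obtain $h\in\ch$ with
\begin{equation}\label{eq:step2}
\|h\|_\ch\le CK\Lambda(K,\eta),\qquad
\|h-\bar k\|_q\le CK\eta\le C\tau^{r+1}e^{-C_*\nu}.
\end{equation}

\noindent\emph{Step 3: Conclusion.}
On $\Omega_{I,\nu}$, take the frame given by Proposition \ref{prop:local}. Replace
each $k$ by $\bar k$, one argument of $G^{(m)}$ at a time. By Lemma
\ref{lem:weight} and \eqref{eq:step1}, this changes $\sigma$ by at most
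$C\tau^{r+2}|\xi_a|$. Then replace each $\bar k$ by $h$. By \eqref{eq:upper} with
$\Delta=[0,1]$ and \eqref{eq:step2}, this changes $\sigma$ by at most
$C\tau^{r+1}|\xi_a|$. For small $\tau$, the new frame therefore has
\[
\sigma\ge c\,\tau^r|\xi_a|\ge c\,\tau^re^{-C_*\nu}.
\]
Divide each of its maps by $CK\Lambda(K,\eta)$, so that their norms are at most
$1$. Since $m\le M$ and $\Theta\ge e$, the claim follows.
\end{proof}

\subsection{Estimates for the Malliavin matrix}

The next lemma turns non-singularity into a small ball estimate. The exponent of
$\ep$ grows linearly with the dimension of the frame.

\begin{lemma}\label{lem:box}
Let $\ca$ be an $\ch$-valued frame of dimension $D$ and degree $m\le M$, whose maps
have norm at most $1$. Let $\varsigma,\ep\in(0,1]$, and let $E$ be an event on which
\[
N(\bX)\le\nu,\qquad\sigma\big(G^{(m)}(\bX),\ca\big)\ge\varsigma,\qquad
\|G(\bX)\|_\ch\le\ep .
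\]
Then $\PP(E)\le(e^{\nu}/\varsigma)^{C}\,\ep^{D/(M2^{M+1})}$, where $C$ does not
depend on $\ca$ or $\varsigma$.
\end{lemma}

\begin{proof}
If $m=0$, then $E$ is empty unless $\ep\ge\varsigma$, and the bound is clear. Let
$m\ge1$. By \eqref{eq:count2} and \eqref{eq:upper} with $a=0$, there is
$L=e^{C\nu}$ with the following property: if $N(\bw)\le\nu$ and $\|h\|_\ch\le1$,
then the form $G^{(m+1)}(T_h\bw)$ has norm at most $L$ on $\ch$.

Put $\delta=\varsigma/(4mL)$. Let $\mathcal B$ be the product of $m$ balls of
radius $\delta$ about $0$ in $\R^D$, equipped with the uniform probability
$\mathsf P$. For $x\in\mathcal B$ put $h(x)=\sum_{j\ge1}A_jx_j$, so that
$\|h(x)\|_\ch\le1/4$. The Cameron-Martin formula and the Cauchy-Schwarz inequality
give $\PP(E)^2\le e\,\PP(\{w:w+h(x)\in E\})$. Averaging over $x$, we get
\begin{equation}\label{eq:fubini}
\PP(E)^2\le e\int\mathsf P(E_w)\,\PP(dw),\qquad
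E_w=\{x\in\mathcal B:w+h(x)\in E\}.
\end{equation}

Fix $w$ satisfying \eqref{eq:transl}, and suppose that $E_w$ contains a point
$x^*$. Consider the vector valued function $g(x)=G(T_{h(x)}\bX(w))\circ A_0$. We
have $|g|\le\ep$ on $E_w$. Let $\partial g(x)[v_1,\ldots,v_m]$ be its mixed
derivative, taken once in each variable $x_j$ in the direction $v_j$. By the
assumption at $x^*$ and the choice of $L$, for all $x\in\mathcal B$,
\[
|\partial g(x^*)[v]|\ge\varsigma\prod_j|v_j|,\qquad
|\partial g(x)[v]-\partial g(x^*)[v]|\le2m\delta L\prod_j|v_j|
=\frac\varsigma2\prod_j|v_j| .
\]

Let $x,x'\in\mathcal B$ be such that all $2^m$ points of $\prod_j\{x_j,x_j'\}$ lie
in $E_w$, and put $v_j=x_j'-x_j$. The alternating sum of $g$ over these points has
norm at most $2^m\ep$. It also equals
\[
\int_{[0,1]^m}\partial g(x_1+t_1v_1,\ldots,x_m+t_mv_m)[v]\,dt,
\]
whose norm is at least $\frac\varsigma2\prod_j|v_j|$. Therefore
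$|v_j|\le4(\ep/\varsigma)^{1/m}$ for some $j$.

Now take $x$ and $x'$ independent with law $\mathsf P$. Applying the Cauchy-Schwarz
inequality once in each factor, we see that all $2^m$ points lie in $E_w$ with
probability at least $\mathsf P(E_w)^{2^m}$. Hence
\[
\mathsf P(E_w)^{2^m}\le m\Big(\frac{4(\ep/\varsigma)^{1/m}}{\delta}\Big)^D .
\]
We conclude by inserting this in \eqref{eq:fubini}, since $m\le M$ and $\ep\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all cases $X$ is non-degenerate. We first fix the parameters. In case (b)(i),
take $U=\R^n$ and $\theta=2/q$, and call every quiet block \emph{admissible}. In
the other cases take $U=\{z\}$, and call a block admissible if it is quiet and
starts at $0$. In case (b)(ii), let $\theta=2\gamma$ for some $\gamma\in(b/2,H)$.
In cases (b)(iii) and (a), let $\theta=2/p$. In cases (b)(i) and (b)(ii) we have
$b<\theta$, and we choose $\beta$ so small that
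\begin{equation}\label{eq:beta}
(1+2\beta)\,b<\theta-4\beta .
\end{equation}
In the other cases any $\beta<1/(2p)$ will do. This fixes $M$.

\noindent\emph{Step 1: A localized bound.}
Given $k\ge1$, take $D=2kM2^{M+1}$. By Proposition \ref{prop:CM} and Lemma
\ref{lem:box}, there are $\tau_k$ and $C_k$ such that for all $\tau\le\tau_k$, all
blocks $I$ of length $\tau$ and all $\nu\le1/\tau$,
\begin{equation}\label{eq:loc}
\sup_{|\xi|=1}\PP\big(\Omega_{I,\nu}\cap\{\|G_\xi(\bX)\|_\ch\le\ep\}\big)
\le\Theta(\tau,\nu)^{C_k}\ep^{2k}.
\end{equation}
Decreasing $\tau_k$, we may also assume that $\eta\ge e^{-K}$ in \eqref{eq:Theta}.

Let $\tau_*$ be the largest $\tau\le\tau_k$ for which an admissible block of length
$\tau$ exists, with $\tau_*=0$ if there is none. By Lemma \ref{lem:tail},
\begin{equation}\label{eq:taustar}
\PP(\tau_*\le\tau)\le C\exp\big(-c\tau^{-\theta+4\beta}\big).
\end{equation}
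In particular $\tau_*>0$ almost surely. On $\{\tau_*=\tau,\ N(\bX)=\nu\}$ we have
$\nu\le1/\tau$ by \eqref{eq:quiet}, and one of the $1/\tau$ events $\Omega_{I,\nu}$
occurs.

\noindent\emph{Step 2: Proof of (a).}
Take $k=n$. On $\Omega_{I,\nu}$, the linear map $\xi\mapsto G_\xi(\bX)$ has norm at
most $Ce^{C_*\nu}$ by \eqref{eq:upper}. Fix an $\ep$-net of the unit sphere with
$O(\ep^{1-n})$ points. If $\det\mathcal C=0$, then
$\|G_\xi(\bX)\|_\ch\le Ce^{C_*\nu}\ep$ at some point of the net. Using
\eqref{eq:loc} and letting $\ep\to0$, we get
$\PP(\Omega_{I,\nu}\cap\{\det\mathcal C=0\})=0$. Countably many such events cover
almost all of the space, so the Malliavin matrix is almost surely invertible. The
Bouleau-Hirsch criterion \cite[Theorem 2.1.2]{Nu} gives a density.

\noindent\emph{Step 3: Proof of \eqref{eq:goal}.}
We bound the probability of an intersection by the geometric mean of the two
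probabilities. Step 1 then gives
\[
\PP\big(\|G_\xi(\bX)\|_\ch\le\ep\big)\le\ep^k\sum_{\tau\le\tau_k}\ \sum_{\nu\le1/\tau}
\PP\big(\tau_*=\tau,\,N(\bX)=\nu\big)^{1/2}
\big(\tau^{-1}\Theta(\tau,\nu)^{C_k}\big)^{1/2}.
\]
In cases (i) and (ii) we have $\Lambda(K,\eta)\le\Lambda(K,e^{-K})$, so that
$\log\Theta(\tau,\nu)\le C\tau^{-(1+2\beta)b}$. The series converges by
\eqref{eq:beta} and \eqref{eq:taustar}. In case (iii) we have
$\Theta(\tau,\nu)\le(\tau^{-1}e^\nu)^C$. By \eqref{eq:taustar} and Lemma
\ref{lem:tail}(i), the probability in the series is at most
$C\exp(-c\tau^{-2/p+4\beta}-c\nu^{2/q})$. The series converges again, because
$2/q>1$.

\noindent\emph{Step 4: Proof of (b).}
Since $\mathcal C$ has all moments, \eqref{eq:C} and \eqref{eq:goal} imply that
$(\det\mathcal C)^{-1}$ has all moments \cite[Lemma 2.3.1]{Nu}. The same is then
true of the inverse Malliavin matrix. By integration by parts
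\cite[Propositions 2.1.4 and 2.1.5]{Nu}, $Z_1$ has a smooth density. As in
\cite[Section 3.1]{GOT}, each derivative of $p_1$ at $y$ is, up to sign, the
expectation of a fixed square integrable variable on the event that $Z_1$ lies in
an orthant with vertex $y$. Choosing the orthant which points away from $z$, we get
\[
|D^lp_1(y)|\le C_l\,\PP\big(|Z_1-z|\ge|y-z|\big)^{1/2}.
\]
Proposition \ref{prop:rde}(i) gives $|Z_1-z|\le CN(\bX)$. So \eqref{eq:bound}
follows from Lemma \ref{lem:tail}(i).
\end{proof}

\section{A non-degenerate noise with an unbounded density}\label{sec:counter}

We now show that part (b) of Theorem \ref{thm:main} needs some quantitative
assumption on the noise. Let each component of $X$ be an independent copy of
\begin{equation}\label{eq:series}
g_0\,t+F(t),\qquad
F(t)=\sum_{k\ge1}e^{-k^4}\big(g_k\sin2\pi kt+g_k'(1-\cos2\pi kt)\big),
\end{equation}
where the $g_k,g_k'$ are independent standard Gaussian variables. Then $\dot X$ is
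smooth and stationary, so Hypothesis \ref{hyp:X} holds. The space $\ch_1$ contains
the primitives of all trigonometric polynomials of period $1$. These polynomials
are dense in $L^1(0,1)$, so $X$ is non-degenerate.

\begin{theorem}\label{thm:counter}
For this noise, there is a uniformly elliptic equation \eqref{eq:rde} on $\R^4$,
with $C_b^\infty$ vector fields and no drift, such that the density of $Z_1$ is not
locally essentially bounded.
\end{theorem}

\begin{proof}
\emph{Step 1: The equation.}
Write the points of $\R^4$ as $(v,\zeta)\in\mathbb C^2$. Let
$\chi=\chi(|v|)\in[0,1]$ be smooth, equal to $1$ for $|v|\in[\frac12,\frac32]$ and
to $0$ for $|v|\notin[\frac14,2]$. Take $d=8$ and
\[
V_1=\chi\,(\mathrm iv,0),\quad V_2=\chi\,(0,v/|v|),\quad
V_3=\chi\,(0,\mathrm iv/|v|),\quad V_4=\chi\,(v/|v|,0).
\]
Let $V_5,\ldots,V_8$ be the coordinate fields multiplied by $1-\chi$. Then
$\sum_i(\xi\cdot V_i)^2\ge(\chi^2/16+(1-\chi)^2)|\xi|^2$, so the system is
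uniformly elliptic. Start from $z=(1,0)$. By Theorem \ref{thm:main}(a), $Z_1$ has
a density.

The event $\{\sup_{[0,1]}|X^4|<1/2\}$ has positive probability and is independent
of $X^1,X^2,X^3$. On this event,
\[
v_t=(1+X^4_t)\,e^{\mathrm iX^1_t},\qquad
\zeta_1=\Xi:=\int_0^1e^{\mathrm iX^1_t}\,(dX^2_t+\mathrm i\,dX^3_t).
\]
A locally bounded density would therefore imply $\PP(|\Xi|\le\ep)\le C\ep^2$ for
small $\ep$. We show that this fails.

\noindent\emph{Step 2: A resonant event.}
Let $l$ be a large integer and $\ep=\exp(-l^{11}/2)$. Let $E_l$ be the event that
the coefficients of $X^1$ in \eqref{eq:series} satisfy
\[
|g_0-2\pi l^5|\le\ep,\qquad
|g_k|,|g_k'|\le\exp(k^4-l^6k-k)\quad\text{for all }k\ge1 .
\]
The first condition has probability at least $\ep\,e^{-Cl^{10}}$. For $k\le l^2$
the threshold is at least $e^{-2l^8}$, so these conditions together have
probability at least $e^{-Cl^{10}}$. For $k>l^2$ the threshold is at least $e^k$,
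so the remaining conditions have probability bounded below. Hence
$\PP(E_l)\ge\ep\,e^{-Cl^{10}}=\ep^{1+o(1)}$.

\noindent\emph{Step 3: The conditional variance.}
On $E_l$, the $k$th term of $F$ is bounded by $3e^{-k}$ on the strip
$|\mathrm{Im}\,t|\le l^6/(2\pi)$. So $e^{\mathrm iF}$ is periodic, holomorphic and
uniformly bounded there, and its $j$th Fourier coefficient is at most
$Ce^{-l^6|j|}$. Put $a_j=\int_0^1e^{\mathrm iX^1_t-2\pi\mathrm ijt}dt$. Replacing
$g_0$ by $2\pi l^5$ changes $a_j$ by at most $\ep$. Therefore
\[
|a_j|\le\ep+Ce^{-l^6|j-l^5|}\le C\ep\qquad\text{for }|j|\le l^5/2 .
\]
For the other $j$ we use $|a_j|\le1$. This gives, on $E_l$,
\[
\EE\big[|\Xi|^2\,\big|\,X^1\big]\le C\sum_{j\in\mathbb Z}(1+j^2)e^{-2j^4}|a_j|^2
\le C\ep^2 .
\]
By Chebyshev's inequality, $\PP(|\Xi|\le C\ep)\ge\frac12\PP(E_l)\ge\ep^{1+o(1)}$.
This is not $O(\ep^2)$ as $l\to\infty$.
\end{proof}

\begin{remark}
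The spectral measure of this noise is purely atomic, so the spectral assumption in
Corollary \ref{cor:stat} below cannot simply be dropped. We do not know whether the
bounds $2/q$ and $2H$ on the order in Theorem \ref{thm:main} are optimal.
\end{remark}

\section{Applications}\label{sec:appl}

Suppose first that $X$ has stationary increments. Its spectral measure is the
symmetric measure $\mathsf m$ on $\R$ such that
\[
\EE[X^1_sX^1_t]=\int_\R e_\omega(s)\,\overline{e_\omega(t)}\,\mathsf m(d\omega).
\]
If $X$ is the primitive of a stationary process, $\mathsf m$ is the usual spectral
measure of that process.

\begin{proposition}\label{prop:spectral}
Assume that $\mathsf m$ dominates a nonzero measure $\mathsf m_0$ such that
$\mathsf m_0(\Delta)\le C|\Delta|^s$ for some $s>0$ and all intervals $\Delta$.
This holds in particular if $\mathsf m$ is not singular with respect to Lebesgue
measure. Then
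\[
\Lambda(K,e^{-K})\le\exp\big(CK\log(1+K)\big),
\]
and so $X$ has order $b$ for every $b>1$.
\end{proposition}

\begin{proof}
If $\mathsf m$ is not singular, truncate the density of its absolutely continuous
part at height $1$. This gives $\mathsf m_0$, with $s=1$.

For $g\in L^2(\mathsf m)$, let $h=\int g(\omega)e_\omega\,\mathsf m(d\omega)$. The
Cauchy-Schwarz inequality gives
$|\sum_ja_jh(t_j)|\le\|g\|_{L^2(\mathsf m)}\|\sum_ja_jX^1_{t_j}\|_{L^2(\PP)}$ for
all finite sums. Hence $h\in\ch_1\otimes\mathbb C$, with norm at most
$\|g\|_{L^2(\mathsf m)}$.

We may assume that $\mathsf m_0$ is carried by $[-A,A]$ and has mass $m_0>0$. Let
$l=\lceil e^2(K+A)\rceil$. Since $\mathsf m_0$ has no atoms, we can cut $[-A,A]$
into $2l$ consecutive intervals of mass $m_0/(2l)$. Each has length at least
$cl^{-1/s}$. Keeping every other one, we get intervals $\Delta_1,\ldots,\Delta_l$
at mutual distances at least $cl^{-1/s}$.

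Fix $|\omega|\le K$. For nodes $\omega_j\in\Delta_j$, let $L_1,\ldots,L_l$ be the
Lagrange basis polynomials. The separation gives $|L_j(\omega)|\le e^{Cl\log l}$.
The integral form of the interpolation error gives, for $t\in[0,1]$,
\[
\Big|e^{\mathrm i\omega t}-\sum_{j=1}^lL_j(\omega)e^{\mathrm i\omega_jt}\Big|
\le\frac{(K+A)^l}{l!}\le e^{-l}\le e^{-K}.
\]
Now choose the nodes independently, $\omega_j$ having law
$(2l/m_0)\,\mathsf m_0|_{\Delta_j}$. Let $h$ be the average of
$\sum_jL_j(\omega)e_{\omega_j}$. Then $\|h-e_\omega\|_q\le\|h-e_\omega\|_1\le e^{-K}$.
Moreover $h$ has the form considered above, with
$|g|\le e^{Cl\log l}\,d\mathsf m_0/d\mathsf m$. Since
$d\mathsf m_0/d\mathsf m\le1$, we get $\|g\|_{L^2(\mathsf m)}\le e^{Cl\log l}$.
\end{proof}

\begin{corollary}\label{cor:stat}
Let $V_0,\ldots,V_d\in C_b^\infty$.

\noindent\emph{(i)}
Let $Y^1,\ldots,Y^d$ be i.i.d.\ continuous stationary centered Gaussian processes
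whose spectral measure is not singular. If H\"ormander's condition holds at $z$,
then the solution of
\[
\dot Z_t=V_0(Z_t)+\sum_{i=1}^dV_i(Z_t)\,Y^i_t,\qquad Z_0=z,
\]
has a smooth density at every time $t>0$. This density and all its derivatives have
Gaussian decay.

\noindent\emph{(ii)}
Let $X$ satisfy Hypothesis \ref{hyp:X} and have stationary increments, with a
spectral measure which is not singular. If H\"ormander's condition holds on $\R^n$,
then $Z_1$ has a smooth density satisfying \eqref{eq:bound}.
\end{corollary}

\begin{proof}
The assumptions of (i) are invariant under a rescaling of time, so we may take
$t=1$. By Remark \ref{rmk:hyp} and Proposition \ref{prop:spectral}, Theorem
\ref{thm:main}(b)(ii) applies with $H=q=1$. For (ii), apply Theorem
\ref{thm:main}(b)(i) with any $b\in(1,2/q)$.
\end{proof}

\begin{example}
A nonzero square integrable covariance has an absolutely continuous spectral
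measure. So Corollary \ref{cor:stat}(i) covers the covariances $e^{-t^2}$,
$(1+t^2)^{-1}$ and $\sin t/t$, as well as all Mat\'ern covariances. In the first
three cases the paths are analytic. The whole noise is then determined by its germ
at $t=0$, and the left side of \eqref{eq:lnd} vanishes for every proper subinterval
$[s,t]$.
\end{example}

We finally return to locally non-deterministic processes, which need not have
stationary increments.

\begin{proposition}\label{prop:lnd}
Let $X$ satisfy Hypothesis \ref{hyp:X} and \eqref{eq:lnd}. Assume one of the
following.

\noindent\emph{(i)}
$\mathrm{Cov}(X^1_t-X^1_s,\,X^1_v-X^1_u\,|\,\cf_{0,s}\vee\cf_{t,1})\ge0$ whenever
$[u,v]\subset[s,t]$.

\noindent\emph{(ii)}
The covariance has H\"older-controlled mixed $(1,\rho)$-variation, and
$\alpha<2/\rho$.

\noindent
Then $X$ has polynomial cost, for a suitable choice of $p$ and $q$ in Hypothesis
\ref{hyp:X}. Hence $Z_1$ has a smooth density if H\"ormander's condition holds
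at $z$.
\end{proposition}

\begin{proof}
Let $\kappa=0$ in case (i), and $\kappa=(\alpha/2-1/(2\rho))^+$ in case (ii). We
can arrange that $\kappa<1-1/q<1/p$. In case (i) it suffices to increase $q$
slightly. In case (ii), both $\kappa$ and $1/2-1/(2\rho)$ are less than
$1/(2\rho)$. We then take $1/p$ and $1-1/q$ close to $1/(2\rho)$, and
\eqref{eq:fggr} holds.

For $s<t$, define
\[
Y=X^1_t-X^1_s-\EE\big[X^1_t-X^1_s\,\big|\,\cf_{0,s}\vee\cf_{t,1}\big],\qquad
h_{s,t}(u)=\frac{\EE[YX^1_u]}{\EE[Y^2]} .
\]
The path $h_{s,t}$ equals $0$ on $[0,s]$ and $1$ on $[t,1]$. By \eqref{eq:lnd},
$\|h_{s,t}\|_{\ch_1}\le C(t-s)^{-\alpha/2}$. We also have
$\|h_{s,t}\|_q\le C(t-s)^{-\kappa}$. Indeed, $h_{s,t}$ is monotone in case (i), and
\eqref{eq:fggr} applies in case (ii).

For an integer $l\ge1$, put $t_j=j/l$ and
\[
h=\sum_{j=0}^{l-1}\big(e_\omega(t_{j+1})-e_\omega(t_j)\big)\,h_{t_j,t_{j+1}} .
\]
Then $\|h\|_{\ch_1}\le Cl^{\alpha/2}$. The path $h-e_\omega$ vanishes at every
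$t_j$ and has $q$-variation at most $Cl^{\kappa-1}$ on each $[t_j,t_{j+1}]$. Hence
$\|h-e_\omega\|_q\le Cl^{1/q+\kappa-1}$. The exponent is negative and both bounds
are uniform in $\omega$, so $\Lambda(K,\eta)\le C\eta^{-C}$. The last claim is
Theorem \ref{thm:main}(b)(iii).
\end{proof}

\begin{remark}
The theorem of \cite{CHLT} assumes both the sign condition in (i) and the bound
$\alpha<2/\rho$. Case (i) recovers it with no restriction on $\alpha$. Case (ii)
shows that the sign condition can be dropped instead, under the mixed variation
assumption.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} F. Baudoin, M. Hairer:
A version of H\"ormander's theorem for the fractional Brownian motion.
{\it Probab. Theory Related Fields} {\bf 139} (2007), 373--395.

\bibitem{BGW} H. Boedihardjo, X. Geng, S. Wang:
Optimal tail estimates for differential equations driven by fractional Brownian
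motion. arXiv:2610.06152 (2026).

\bibitem{CCW} A. Carbery, M. Christ, J. Wright:
Multidimensional van der Corput and sublevel set estimates.
{\it J. Amer. Math. Soc.} {\bf 12} (1999), 981--1015.

\bibitem{CF} T. Cass, P. Friz:
Densities for rough differential equations under H\"ormander's condition.
{\it Ann. of Math.} {\bf 171} (2010), 2115--2141.

\bibitem{CFV} T. Cass, P. Friz, N. Victoir:
Non-degeneracy of Wiener functionals arising from rough differential equations.
{\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 3359--3371.

\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer, S. Tindel:
Smoothness of the density for solutions to Gaussian rough differential equations.
{\it Ann. Probab.} {\bf 43} (2015), 188--239.

\bibitem{CLL} T. Cass, C. Litterer, T. Lyons:
Integrability and tail estimates for Gaussian rough differential equations.
{\it Ann. Probab.} {\bf 41} (2013), 3026--3050.

\bibitem{Fl} M. Fliess:
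Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives.
{\it Bull. Soc. Math. France} {\bf 109} (1981), 3--40.

\bibitem{FGGR} P. Friz, B. Gess, A. Gulisashvili, S. Riedel:
The Jain-Monrad criterion for rough paths and applications to random Fourier
series and non-Markovian H\"ormander theory.
{\it Ann. Probab.} {\bf 44} (2016), 684--738.

\bibitem{FV} P. Friz, N. Victoir:
{\it Multidimensional Stochastic Processes as Rough Paths.}
Cambridge University Press (2010).

\bibitem{GW} X. Geng, S. Wang:
Hitting probabilities for hypoelliptic differential equations driven by fractional
Brownian motion. arXiv:2512.07202 (2025).

\bibitem{GOT} B. Gess, C. Ouyang, S. Tindel:
Density bounds for solutions to differential equations driven by Gaussian rough
paths. {\it J. Theoret. Probab.} {\bf 33} (2020), 611--648.

\bibitem{HP} M. Hairer, N. Pillai:
Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths.
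{\it Ann. Probab.} {\bf 41} (2013), 2544--2598.

\bibitem{HMP} R. Herry, D. Malicet, G. Poly:
Superconvergence phenomenon in Wiener chaoses.
{\it Ann. Probab.} {\bf 52} (2024).

\bibitem{Ho} L. H\"ormander:
Hypoelliptic second order differential equations.
{\it Acta Math.} {\bf 119} (1967), 147--171.

\bibitem{In} Y. Inahama:
Malliavin differentiability of solutions of rough differential equations.
{\it J. Funct. Anal.} {\bf 267} (2014), 1566--1584.

\bibitem{KS} S. Kusuoka, D. Stroock:
Applications of the Malliavin calculus, Part II.
{\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 32} (1985), 1--76.

\bibitem{Ma} P. Malliavin:
Stochastic calculus of variation and hypoelliptic operators.
{\it Proceedings of the International Symposium on Stochastic Differential
Equations}, 195--263. Wiley (1978).

\bibitem{Nu} D. Nualart:
{\it The Malliavin Calculus and Related Topics}, 2nd edition. Springer (2006).

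\bibitem{Ro} L. Robbiano:
Fonction de co\^ut et contr\^ole des solutions des \'equations hyperboliques.
{\it Asymptotic Anal.} {\bf 10} (1995), 95--115.

\end{thebibliography}
\end{document}
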